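\documentclass[aps,prd,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\ds{d^*}
\def\DD{\Delta\Delta}
\def\dl{\big\langle\!\big\langle}
\def\dr{\big\rangle\!\big\rangle}

\begin{document}

\title{On the form factors of $d^*(2380)$ with complete quark antisymmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quark-cluster form factors of $d^*(2380)$ have so far been computed from projected $\DD$ and hidden-color ($CC$) channel wave functions. We show that these functions carry less than half of the norm of the six-quark state. We then derive all seven form factors of the fully antisymmetrized state, for arbitrary $S$- and $D$-wave relative motion and at any momentum transfer, with every quark-exchange term of the one-body current included. They obey parameter-free relations, such as the exact proportionality of $M5$ and $E4$. With the published channel data as input, the $D$-state probability becomes $1.8$--$2.4\%$ instead of $0.5\%$, the quadrupole moment $0.08$--$0.13~{\rm fm}^2$ instead of $0.025~{\rm fm}^2$, and the $S$-wave radius $0.71$--$0.79$~fm instead of $0.59$~fm. The magnetic moment stays at $2.99~\mu_N$. The reported difference between the magnetic radii of the $\DD+CC$ and single $\DD$ structures is mostly an effect of the projection. At least $88\%$ of the coupled-channel state lies in the antisymmetrized single $\DD$ space.
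\end{abstract}
\maketitle

\section{Introduction}

The resonance $\ds(2380)$, with $I(J^P)=0(3^+)$ and a width of about 70~MeV, was observed in double-pionic fusion and in polarized $np$ scattering~\cite{WASA}. It lies about 80~MeV below the $\DD$ threshold, and its structure is still under discussion~\cite{Huang22,Pan}. In one picture it is a $\pi N\Delta$ three-body resonance~\cite{Gal}. In another it is a compact six-quark state. The second picture is supported by Resonating Group Method (RGM) calculations in which $\DD$ is coupled to a hidden-color channel $CC$. These calculations reproduce the mass and assign about two thirds of the state to $CC$~\cite{Yuan,Huang}.

Electromagnetic form factors have been proposed as a test of such pictures. After a study of the charge distribution~\cite{Charge}, Dong, Shen and Zhang calculated the $M1$, $E2$ and $M3$ form factors~\cite{DSZ}. They found a magnetic moment of $7.602$ in units of $e/2M_{\ds}$ and a quadrupole moment of $0.0253~{\rm fm}^2$. They also found that the magnetic radius of a single $\DD$ structure exceeds that of the $\DD+CC$ structure by $36\%$, and concluded that this radius distinguishes the two. Bashkanov, Watts and Pastore later estimated the static moments in a pion-cloud model and obtained a quadrupole moment of magnitude $0.009~{\rm fm}^2$~\cite{BWP}. To our knowledge these remain the available calculations, and the higher multipoles have not been evaluated.

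Refs.~\cite{Charge,DSZ} do not use the RGM state itself. They use its projection on two ground-state clusters, normalized to one. The authors of Ref.~\cite{Huang} remarked that this projection may not be rigorous. Wang, Ping and Huang stressed that the antisymmetrized $\DD$ and $CC$ bases are far from orthogonal, and expected $\DD$ to be the main component~\cite{WPH}. The effect on the form factors has not been determined.

Here we remove the approximation. We reconstruct the six-quark state from its channel wave functions and obtain its $2J+1=7$ form factors as one-dimensional integrals. We then bound the static moments using published numbers only. The general tools come from cluster physics: generating functions for RGM kernels~\cite{Horiuchi}, the renormalization of cluster amplitudes by the norm kernel~\cite{Fliessbach}, and the six-quark symmetry basis~\cite{Harvey}. Quark-exchange terms in form factors have been studied before for the deuteron~\cite{BYF}. As in Ref.~\cite{DSZ}, $\ds$ is treated as a nonrelativistic bound state of pointlike quarks with a one-body current, and ``exact'' refers to this framework.

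Sec.~II relates the channel wave functions to the six-quark state. The form factors are derived in Sec.~III and evaluated in Sec.~IV. Sec.~V contains a summary.

\section{Six-quark and channel wave functions of $d^*(2380)$}

The RGM state of Refs.~\cite{Huang,DSZ} is
\begin{equation}
\Psi={\cal A}\sum_{ch=\DD,\,CC}\phi(123)\,\phi(456)\,\eta_{ch}(\vec R)\,|ch\rangle .
\label{eq:psi}
\end{equation}
Here ${\cal A}$ is the projector on totally antisymmetric states and $\vec R$ is the separation of the clusters. The internal function $\phi$ is the $(0s)^3$ oscillator state built from orbitals $e^{-r^2/2b^2}$, with the same $b$ for $\Delta$ and $C$. The vector $|ch\rangle$ describes isospin and color, and $\eta_{ch}$ includes the $S=3$ spin function. Since that function is totally symmetric, permutations act trivially on spin.

The isospin-zero and color-singlet spaces carry the conjugate five-dimensional representations $[33]$ and $[222]$ of $S_6$. Their product contains one totally antisymmetric vector $|6\rangle$, which is a sum of five terms of equal weight. One term is $|\DD\rangle$ and the other four form $|CC\rangle$. This gives Harvey's basis~\cite{Harvey}, labeled by the accompanying orbital symmetry $f$:
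\begin{equation}
|6\rangle=\frac{|\DD\rangle+2|CC\rangle}{\sqrt5},\qquad
|42\rangle=\frac{2|\DD\rangle-|CC\rangle}{\sqrt5}.
\label{eq:harvey}
\end{equation}
Both vectors are odd under interchange of the clusters, so $\eta$ is even in $\vec R$. Since $P_{36}|6\rangle=-|6\rangle$, the transposition $P_{36}$ has no matrix element between them. Its expectation value in $|\DD\rangle$ is $-1/9$, the product of $1/3$ for color and $-1/3$ for isospin. Hence $\langle42|P_{36}|42\rangle=1/9$. Between states of the form appearing in Eq.~(\ref{eq:psi}), ${\cal A}$ reduces to $(1-9P_{36})/10$. For a permutation-symmetric operator $O$ acting on space and spin, we thus have
\begin{equation}
\langle\Psi'|O|\Psi\rangle=\frac1{10}\sum_{f}\langle\phi\phi\,\eta'_f|\,O\,(1+\kappa_fP_{36}^{\rm orb})\,|\phi\phi\,\eta_f\rangle,
\qquad \kappa_6=9,\quad\kappa_{42}=-1 .
\label{eq:master}
\end{equation}

Let $\vec a_i^{\,\dagger}$ be the oscillator creation operator of quark $i$. Quanta of the relative motion are created by
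$\vec a^{\,\dagger}=\sum_is_i\vec a_i^{\,\dagger}/\sqrt6$, with $s=(1,1,1,-1,-1,-1)$. The oscillator length of this motion is $\beta=\sqrt{2/3}\,b$, and we write $N=\vec a^{\,\dagger}\!\cdot\vec a$. A permutation changes $s$ into $s'$. We set $t=\frac16\sum_is_is_i'$, so that $t=1$ for the identity and $t=1/3$ for $P_{36}$. For the coherent states $|z\rangle=e^{\vec z\cdot\vec a^\dagger}|0\rangle$ one has $\langle z'|P^{\rm orb}_{36}|z\rangle=e^{\vec z^{\,\prime*}\cdot\vec z/3}$, which is the kernel of $3^{-N}$.

The channel wave functions are defined by $\chi_{ch}=\langle\phi\phi,ch|\Psi\rangle$. Taking $O=1$ in Eq.~(\ref{eq:master}) gives
\begin{equation}
\chi_f=\lambda_f(N)\,\eta_f,\qquad \lambda_f(N)=\frac{1+\kappa_f3^{-N}}{10},\qquad N=0,2,4,\dots
\label{eq:chi}
\end{equation}
The $\lambda_f$ are the usual eigenvalues of the norm kernel. The only zero is $\lambda_{42}(0)$, which belongs to a Pauli-forbidden state. Therefore $\chi$ determines $\Psi$ through $\eta_f=h_f\chi_f$, with $h_f=1/\lambda_f$ on the allowed states. With the normalization $\langle\chi|\chi\rangle=1$ of Ref.~\cite{DSZ}, the norm of the full state is
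\begin{equation}
Z\equiv\langle\Psi|\Psi\rangle=\sum_f\langle\chi_f|h_f(N)|\chi_f\rangle .
\label{eq:Z}
\end{equation}
The $(0s)^6$ configuration has $h_6(0)=1$, whereas $h_f\to10$ at large $N$. The reason is that six quarks can be divided into two triples in ten ways, and for distant clusters the projection retains only one of them. Treating $\chi$ as a probability amplitude therefore suppresses the outer part of the state about tenfold relative to the core.

In the $(\DD,CC)$ basis, Eqs.~(\ref{eq:harvey}) and (\ref{eq:chi}) give
\begin{equation}
h(2)=\begin{pmatrix}10&-5/2\\-5/2&25/4\end{pmatrix},\qquad
\left.\begin{array}{c}9.9\le h_{\DD}\le10\\ 9.225\le h_{CC}\le10\\ |h_{\Delta C}|\le0.45\end{array}\right\}\ \ (N\ge4).
\label{eq:h}
\end{equation}
Thus $h(N)-{\rm diag}(9,-1)$ is positive definite for all $N\ge2$. On the allowed $N=0$ state, both $h$ and ${\rm diag}(9,-1)$ have expectation value 1. With ${\cal P}_{ch}=\|\chi_{ch}\|^2$ it follows that
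\begin{equation}
Z\ \ge\ 9{\cal P}_{\DD}-{\cal P}_{CC}=10{\cal P}_{\DD}-1 .
\label{eq:Zbound}
\end{equation}
The value ${\cal P}_{\DD}=0.3169$ of Ref.~\cite{DSZ} gives $Z\ge2.169$. Whatever their shapes, the channel functions carry a fraction $1/Z<47\%$ of the norm. The $(0s)^6$ probability is at most $\frac54{\cal P}_{CC}/Z<40\%$.

We shall also need the weight $F$ of $\Psi$ in the space of a single-channel calculation, that is, among the states (\ref{eq:psi}) with $\eta_{CC}=0$. That space has the orthogonal basis ${\cal A}\,\phi\phi|NL\rangle|\DD\rangle$, with squared norms $\lambda_{\DD}=(1+3^{-N})/10$. Hence $ZF=\langle\chi_{\DD}|\lambda_{\DD}^{-1}|\chi_{\DD}\rangle$. We subtract this from Eq.~(\ref{eq:Z}) and use $h_{\DD}-h_{\Delta C}^2/h_{CC}=1/\lambda_{\DD}$. The $N=0$ terms cancel, leaving
\begin{equation}
Z(1-F)=\sum_{N\ge2,\,L}h_{CC}(N)\Big[\chi_{CC}^{NL}-\frac{4}{3^N+1}\,\chi_{\DD}^{NL}\Big]^2 .
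\label{eq:F}
\end{equation}

\section{Multipole decomposition and exact form factors of $d^*$}

The isovector current has no expectation value in an $I=0$ state, so each quark may be given the charge $e/6$. Between $S=3$ states each $\vec\sigma_i$ may be replaced by $\vec S/3$. Let $\vec x_i$ and $\vec p_i$ be the quark positions and momenta relative to the center of mass, and let $\mu_0=e/2m_q$. In the Breit frame, where $Q^2=q^2$, the charge operator (in units of $e$) and the transverse current are
\begin{equation}
\rho(\vec q)=\frac16\sum_ie^{i\vec q\cdot\vec x_i},\qquad
\vec\epsilon\cdot\vec j(\vec q)=\frac{\mu_0}{6}\sum_i\vec\epsilon\cdot\Big(2\vec p_i+\frac i3\vec S\times\vec q\Big)e^{i\vec q\cdot\vec x_i},
\end{equation}
with $\vec\epsilon\cdot\vec q=0$. We define the form factors by expectation values in the normalized state with $J_z=3$:
\begin{align}
E_l(q)&=\frac{(2l+1)!!}{q^l}\Big\langle\int d^3x\,\rho(\vec x)\,j_l(qx)P_l(\cos\theta)\Big\rangle,&& l=0,2,4,6,\nonumber\\
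M_l(q)&=\frac{(2l+1)!!}{(l+1)\,q^l}\Big\langle\int d^3x\,\big(\vec x\times\vec j(\vec x)\big)\cdot\vec\nabla\big[j_l(qx)P_l(\cos\theta)\big]\Big\rangle,&& l=1,3,5 .
\label{eq:def}
\end{align}
The magnetic and quadrupole moments are $\mu=M_1(0)$ and ${\cal Q}=2E_2(0)$. In the notation of Ref.~\cite{DSZ}, $G^E_l=(2M_{\ds})^lE_l/l!$ and $G_{M1}=2M_{\ds}M_1/e$.

We first evaluate the kernels in Eq.~(\ref{eq:master}). Write $\vec x_i=\frac b{\sqrt2}\sum_j(\delta_{ij}-\frac16)(\vec a_j+\vec a_j^{\,\dagger})$ and $\vec k=b\vec q/\sqrt{12}$. For $\hat P=1$ or $P^{\rm orb}_{36}$, normal ordering gives
\begin{equation}
\langle z'|e^{i\vec q\cdot\vec x_i}\hat P|z\rangle
=\exp\Big[-\frac{5b^2q^2}{24}+i\vec k\cdot(s_i\vec z^{\,\prime*}+s_i'\vec z)+t\,\vec z^{\,\prime*}\!\cdot\vec z\Big].
\label{eq:gen}
\end{equation}
Inserting $\vec\epsilon\cdot\vec p_i$ multiplies this by $i\vec\epsilon\cdot(s_i\vec z^{\,\prime*}-s_i'\vec z)/(\sqrt{12}\,b)$. There is no further contraction, because $\vec\epsilon\cdot\vec q=0$. Since $\eta$ is even, we may take $s_i=1$. Three cases remain:
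the direct term ($\nu=1$), the exchange term in which one of the four unexchanged quarks is struck ($\nu=2$, $s_i'=1$), and the exchange term in which quark 3 or 6 is struck ($\nu=3$, $s_i'=-1$).

Each case is equivalent to a one-particle problem in the relative variables
$\vec R=b(\vec a+\vec a^{\,\dagger})/\sqrt3$ and $\vec P=i\sqrt3(\vec a^{\,\dagger}-\vec a)/2b$. The two kernels just found are those of
\begin{equation}
e^{-\sigma_\nu b^2q^2}\;T_\nu\,e^{i\vec q\cdot\vec X_\nu}\,T_\nu
\qquad{\rm and}\qquad
e^{-\sigma_\nu b^2q^2}\;T_\nu\,(\vec\epsilon\cdot\vec\Pi_\nu)\,e^{i\vec q\cdot\vec X_\nu}\,T_\nu ,
\label{eq:eff}
\end{equation}
with the entries of Table~\ref{tab:nu}. This is verified by normal ordering Eq.~(\ref{eq:eff}) and using $3^{-N/2}|z\rangle=|z/\sqrt3\rangle$. In every case $\vec X_\nu\times\vec\Pi_\nu=g_\nu\vec L$, where $\vec L=\vec R\times\vec P$.

\begin{table}[htbp]
\caption{The direct term and the two exchange terms. The weights $c_{f\nu}$ follow from Eq.~(\ref{eq:master}), and $\xi_\nu$ is the coefficient in $\vec X_\nu$.}
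\label{tab:nu}
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
$\nu$&$c_{f\nu}$&$T_\nu$&$\vec X_\nu$&$\vec\Pi_\nu$&$\sigma_\nu$&$g_\nu$&$\xi_\nu$\\ \hline
1&$1$&$1$&$\vec R/2$&$\vec P/3$&$1/6$&$1/6$&$1/2$\\
2&$2\kappa_f/3$&$3^{-N/2}$&$\sqrt3\,\vec R/2$&$\vec P/\sqrt3$&$1/12$&$1/2$&$\sqrt3/2$\\
3&$\kappa_f/3$&$3^{-N/2}$&$-ib^2\vec P/\sqrt3$&$i\sqrt3\,\vec R/2b^2$&$1/3$&$-1/2$&$-ib^2/\sqrt3$\\ \hline
\end{tabular}
\end{table}

The multipoles (\ref{eq:def}) are angular projections at fixed $q$, so the Gaussian in Eq.~(\ref{eq:eff}) is an overall factor. The spin part of $M_l$ follows from a partial integration and the identity
\begin{equation}
\vec\nabla\times\vec\nabla\times(\vec x\,j_lP_l)=\frac{q}{2l+1}\big[(l+1)j_{l-1}\vec A_l+l\,j_{l+1}\vec B_l\big],
\end{equation}
where $\vec A_l=P_l'\hat z-P_{l-1}'\vec n$, $\vec B_l=P_{l+1}'\vec n-P_l'\hat z$ and $\vec n=\vec x/x$. For the orbital part we use $\vec n\cdot\vec L=0$. A particle with coordinate $\vec X$ and orbital angular momentum $g\vec L$ then contributes
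\begin{equation}
M_l=\mu_0\frac{(2l-1)!!}{q^{l-1}}\Big\langle\frac{j_{l-1}}3\,\vec S\cdot\vec A_l+\frac{l\,j_{l+1}}{3(l+1)}\,\vec S\cdot\vec B_l+\frac{2g\,(j_{l-1}+j_{l+1})}{l+1}P_l'L_z\Big\rangle ,
\label{eq:Ml}
\end{equation}
with Bessel functions of argument $qX$. For $\nu=3$ we apply this in momentum space, with $\vec X=\xi\vec P$, $\vec\Pi=-g\vec R/\xi$ and real $\xi$, and then continue to $\xi=\xi_3$. The continuation is allowed because $3^{-N/2}\eta$ falls off like a Gaussian.

We now insert a relative function with real $S$- and $D$-wave radial parts $u$ and $w$. For $J_z=3$ the Clebsch--Gordan coefficients of $L_z=0,1,2$ are $\sqrt{5/12}$, $-\sqrt{5/12}$ and $\sqrt{1/6}$. Put $c=\cos\theta$. At zero azimuth, the $S_z=3,2,1$ components of $\sqrt{4\pi}\,R\,\eta$ are
\begin{equation}
u+\frac{5}{\sqrt{12}}\,wP_2,\qquad \frac5{\sqrt8}\,w\,c\sin\theta,\qquad\frac{\sqrt5}4\,w\sin^2\theta .
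\end{equation}
The angular densities of the four operators that we need are therefore
\begin{align}
1:&\quad u^2+\tfrac5{\sqrt3}uwP_2+w^2\big(1+\tfrac{55}{84}P_2+\tfrac37P_4\big),\nonumber\\
S_z:&\quad 3u^2+5\sqrt3\,uwP_2+\tfrac58w^2(13c^4-6c^2+3),\nonumber\\
\vec S\cdot\vec n:&\quad 3u^2c+5\sqrt3\,uw\,c^3+\tfrac58w^2(3c^5+4c^3+3c),\nonumber\\
L_z:&\quad \tfrac58w^2(1+3c^2-4c^4).
\end{align}
Averaging over $c$ gives Table~\ref{tab:ang}.

\begin{table}[htbp]
\caption{Angular averages entering Eq.~(\ref{eq:Ml}).}
\label{tab:ang}
\begin{tabular}{|c||c|c|c|}\hline
$l$&$\vec S\cdot\vec A_l$&$\vec S\cdot\vec B_l$&$P_l'L_z$\\ \hline
1&$3u^2+9w^2/4$&$3\sqrt3\,uw+27w^2/14$&$3w^2/4$\\
3&$2\sqrt3\,uw+3w^2/14$&$34w^2/21$&$4w^2/7$\\
5&$5w^2/21$&$0$&$0$\\ \hline
\end{tabular}
\end{table}

Let $(u_{f1},w_{f1})$ be the radial functions of $\eta_f=h_f\chi_f$, and let $(u_{f2},w_{f2})$ be those of $3^{-N/2}\eta_f$. The momentum-space functions of the latter are
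$(u_{f3},w_{f3})(P)=\sqrt{2/\pi}\,P\int R\,dR\,\big(j_0(PR)u_{f2},\,-j_2(PR)w_{f2}\big)$. For a quadratic expression $W(u,w;g)$ we define
\begin{equation}
\dl Wj_l\dr=\frac1{10Z}\sum_{f}\sum_{\nu=1}^3c_{f\nu}\,e^{-\sigma_\nu b^2q^2}\int_0^\infty dy\;W(u_{f\nu},w_{f\nu};g_\nu)\,j_l(\xi_\nu qy).
\label{eq:bracket}
\end{equation}
Only even $l$ occur, so this is real. The seven form factors of the antisymmetrized state are
\begin{align}
E_0&=\dl(u^2+w^2)j_0\dr,\qquad
E_2=\frac{15}{q^2}\dl\big(\tfrac1{\sqrt3}uw+\tfrac{11}{84}w^2\big)j_2\dr,\nonumber\\
E_4&=\frac{45}{q^4}\dl w^2j_4\dr,\qquad\quad E_6=0,\nonumber\\
M_1&=\mu_0\dl\big(u^2+\tfrac{3+3g}4w^2\big)j_0+\big(\tfrac{\sqrt3}2uw+\tfrac{9+21g}{28}w^2\big)j_2\dr,\nonumber\\
M_3&=\frac{15\mu_0}{q^2}\dl\big(\tfrac2{\sqrt3}uw+\tfrac{1+4g}{14}w^2\big)j_2+\tfrac{17+12g}{42}w^2j_4\dr,\nonumber\\
M_5&=\frac{75\mu_0}{q^4}\dl w^2j_4\dr .
\label{eq:seven}
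\end{align}
The channel approximation of Refs.~\cite{Charge,DSZ} amounts to keeping $\nu=1$ alone and replacing $\eta/\sqrt{10Z}$ by $\chi$.

The exchange terms can be checked on known states. For $N=0$ all three terms are proportional to $e^{-5b^2q^2/24}$. They give the $(0s)^6$ form factor for $f=6$ and cancel for the forbidden state $f=42$. For $f=6$, $N=2$ and $L=0$, Eq.~(\ref{eq:gen}) gives $E_0=e^{-5k^2/2}(1-\frac23k^2+\frac56k^4)$. This agrees with the form factor of the first breathing mode of the 15-dimensional intrinsic oscillator, computed without reference to clusters.

Several consequences of Eq.~(\ref{eq:seven}) do not depend on the radial functions. At $q=0$ the $\nu=2$ and $\nu=3$ norms coincide, and $\frac23g_2+\frac13g_3=g_1$. If $P_D$ is the $D$-state probability of the six-quark state, we have exactly
\begin{equation}
\mu=\mu_0\Big(1-\frac{P_D}8\Big),\qquad M_5(q)=\frac53\,\mu_0E_4(q).
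\label{eq:rel1}
\end{equation}
Up to the $w^2$ terms displayed in Eq.~(\ref{eq:seven}), we also have
\begin{equation}
M_3(q)\simeq2\mu_0E_2(q),\qquad M_1(q)\simeq\mu_0\Big[E_0(q)+\frac{q^2}{10}E_2(q)\Big],\qquad r_M^2\simeq r_C^2-\frac3{10}{\cal Q}.
\label{eq:rel2}
\end{equation}
The charge and magnetic radii are defined by $r_C^2=-6\,dE_0/dq^2$ and $r_M^2=-6\,d\ln M_1/dq^2$ at $q=0$. Note that $r_C^2=\frac16\sum_i\langle x_i^2\rangle$, so $r_C$ is the rms radius of the six quarks.

Finally, $r_C$ and ${\cal Q}$ can be expressed directly through $\chi$. Expand Eq.~(\ref{eq:gen}) to second order in $\vec k$ and average over $i$. The resulting operators are $a^\dagger a^\dagger t^N$, $t^Naa$ and $t\,a^\dagger t^Na$. Each exchange matrix element is thus $3^{-\min(N,N')}$ times the direct one, and Eq.~(\ref{eq:master}) supplies the factor $\lambda_f(\min(N,N'))$. Substituting $\eta_f=h_f\chi_f$, we obtain
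\begin{equation}
Z\langle O\rangle=\sum_f\sum_{NL,\,N'L'}h_f\big(\max(N,N')\big)\,\chi_f^{N'L'}\,\langle N'L'|o|NL\rangle\,\chi_f^{NL}.
\label{eq:rule}
\end{equation}
Here $o=(R^2-b^2)/4$ for $\langle O\rangle=r_C^2-\frac54b^2$, and $o=R^2P_2/2$ for $\langle O\rangle={\cal Q}$. A rule of this type is known for monopole transitions in nuclear cluster models~\cite{Yamada}. Neither operator has an $N=N'=0$ element, so every term carries a weight between 5 and $45/4$. The channel approximation replaces these weights, and $Z$, by 1.

\section{Numerical results and discussions}

The radial functions are not tabulated in Refs.~\cite{Huang,Charge,DSZ}, and we have not solved the RGM equation again. We instead derive intervals, by hand, that hold for every wave function consistent with the following input.

(i) We take $b=0.45$~fm and $m_q=313$~MeV~\cite{Huang}, so that $\mu_0=3.00~\mu_N$. The $S$-wave fractions of $\DD$ and $CC$ are $0.3119$ and $0.6831$, and the $D$-wave fractions are $0.0050$ and $0.00002$~\cite{DSZ}.

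(ii) The $CC$ $S$ wave is proportional to $e^{-R^2/2b^2}$. This is the representation given in Ref.~\cite{Charge}, and it reproduces the $CC$ slope of Ref.~\cite{DSZ} to $1\%$.

(iii) The $\DD$ $S$ wave is broader than the oscillator ground state, in the sense that its $N=0$ and $N=2$ amplitudes have the same sign. This holds if its ratio to the ground state increases with $R$. It is an assumption, supported by the fact that its radial function peaks near $0.7$~fm~\cite{Huang}, while $\beta=0.37$~fm.

(iv) The $\DD$ slope and the quadrupole moment of Ref.~\cite{DSZ} are the values of these quantities in the channel approximation.

All inputs are taken at face value. The symbol $\pm$ below denotes a bound, not a statistical error.

Let $\delta_n$ and $\gamma_n$ be the $S$-wave amplitudes of $\chi_{\DD}$ and $\chi_{CC}$ at $N=2n$. The phases are those of $(\vec a^{\,\dagger}\!\cdot\vec a^{\,\dagger})^n|0\rangle$. The Gaussian in (ii) is proportional to $\exp(\vec a^{\,\dagger2}/10)|0\rangle$, and the Pauli principle requires $\gamma_0=2\delta_0$. Together with (i), this gives
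\begin{gather}
\gamma_0^2=0.6831\,(24/25)^{3/2}=0.6425,\qquad\gamma_1=\tfrac15\sqrt{\tfrac32}\,\gamma_0=0.1963,\qquad\sum_{n\ge2}\gamma_n^2=0.00202,\nonumber\\
\delta_0^2+\gamma_0^2=0.8032,\qquad\sum_{n\ge1}\delta_n^2=0.1513,\qquad0\le\delta_1\le0.389 .
\label{eq:amp}
\end{gather}
We split $Z=Z_S+Z_D$ by partial waves. By Eq.~(\ref{eq:h}) and the Schwarz inequality, the $n\ge2$ part of $Z_S$ differs from $10\sum_{n\ge2}\delta_n^2$ by an amount between $-0.013$ and $0.036$. The rest of $Z_S$ is $0.8032+1.513+\frac{25}4\gamma_1^2-5\gamma_1\delta_1$. The $D$ wave is bounded in the same way, and we find
\begin{equation}
Z_S=2.569-0.982\,\delta_1\pm0.025,\qquad0.0479\le Z_D\le0.0518,\qquad2.20\le Z\le2.65 .
\label{eq:Znum}
\end{equation}
The $(0s)^6$ probability $0.8032/Z$ is therefore $30$--$37\%$, and $P_D=Z_D/Z$ is $1.8$--$2.4\%$. Eq.~(\ref{eq:rel1}) then gives $\mu=2.99~\mu_N$. This confirms the magnetic moment of Ref.~\cite{DSZ}, since $7.602\,e/2M_{\ds}$ equals $3.0~\mu_N$.

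The radius changes considerably. Let $r_S$ be the charge radius of the $L=0$ component of $\Psi$, which by Eq.~(\ref{eq:seven}) is also its magnetic radius. We write $h_f(2n)=10-d_{f,n}$, with
\begin{equation}
d_{6,n}=\frac{10}{9^{n-1}+1},\qquad d_{42,n}=-\frac{10}{9^n-1}\qquad(n\ge1).
\end{equation}
If $\chi_{f,n}$ denotes the $S$-wave amplitudes in the basis (\ref{eq:harvey}), Eq.~(\ref{eq:rule}) becomes
\begin{equation}
Z_S\Big(r_S^2-\frac54b^2\Big)=10K-\frac{b^2}6V,\qquad
V=\sum_f\sum_{n\ge1}d_{f,n}\Big[2n\chi_{f,n}^2+2\sqrt{n(n+\tfrac12)}\,\chi_{f,n-1}\chi_{f,n}\Big].
\end{equation}
Here $K$ is the $S$-wave matrix element of $(R^2-b^2)/4$ in $\chi$. Its $CC$ part is $0.6831\,b^2/8$. For the $\DD$ part, Ref.~\cite{DSZ} gives a slope of $0.195~{\rm fm}^2$ for a form factor normalized to $2.37$. This means $b_\Delta^2+\langle R^2\rangle_{\DD}/4=0.494~{\rm fm}^2$, where $b_\Delta$ is the size used in the internal form factor. Ref.~\cite{DSZ} does not state $b_\Delta$ and Ref.~\cite{Charge} uses $0.5$~fm, so we allow $0.45\le b_\Delta\le0.5$~fm. Then $0.077\le K\le0.093~{\rm fm}^2$.

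The $n=1$ part of $V$ is $2.217+6.872\,\delta_1$, since the $\delta_1^2$ terms cancel. The remainder is a tridiagonal quadratic form in the amplitudes with $n\ge1$. By Gershgorin's theorem its spectrum lies in $[-2.24,6.64]$ for $f=6$ and in $[-0.83,0.28]$ for $f=42$. By Eq.~(\ref{eq:amp}) and the triangle inequality, the corresponding squared norms are at most $0.126$ and $0.192$. The remainder thus lies between $-0.45$ and $0.90$. In units of ${\rm fm}^2$,
\begin{equation}
r_S^2=0.253+\frac{10K-0.082-0.232\,\delta_1\pm0.024}{2.569-0.982\,\delta_1\pm0.025}.
\end{equation}
The extreme values occur at the ends of the allowed ranges, and they give
\begin{equation}
0.71~{\rm fm}\le r_S\le0.79~{\rm fm}.
\label{eq:rS}
\end{equation}

Ref.~\cite{DSZ} quotes as the magnetic radius the square root of the total slope $0.434~{\rm fm}^2$, namely $0.659$~fm. With the conventional definition the same slope gives $(6\times0.434/7.602)^{1/2}=0.585$~fm, well below Eq.~(\ref{eq:rS}). An independent test is available. The six-quark rms radius reported for the same model is $0.76$~fm~\cite{Huang}, and it must equal $r_C$. We have not used this number. Since the $L=0$ component makes up about $98\%$ of the state, it supports Eq.~(\ref{eq:rS}) and not the channel approximation.

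The same identity settles the comparison with a single $\DD$ structure. For its three parameter sets, Ref.~\cite{Huang} lists six-quark radii of $0.96$, $0.80$ and $0.84$~fm without $CC$, and $0.88$, $0.76$ and $0.78$~fm with it. The charge radii of the two structures therefore differ by $5$--$9\%$. By Eq.~(\ref{eq:rel2}) the magnetic radii follow them, apart from the small term $0.3\,{\cal Q}$ in $r_M^2$. Most of the $36\%$ difference found in Ref.~\cite{DSZ} is produced by the projection.

Eq.~(\ref{eq:F}) explains why the two structures are so close. Its $N=2$ $S$-wave term is $(\frac52\gamma_1-\delta_1)^2$. The higher $S$-wave terms add at most $10\,(0.045+\frac2{41}\times0.389)^2$, and the $D$-wave terms at most $(\sqrt{0.005}+\sqrt{0.0002})^2$. Hence
\begin{equation}
1-F\le\frac{(0.491-\delta_1)^2+0.049}{2.59-0.982\,\delta_1}<0.12 .
\end{equation}
The state with a $68\%$ $CC$ channel fraction thus has a squared overlap of at least $88\%$ with a suitable antisymmetrized pure $\DD$ state. This makes the expectation of Ref.~\cite{WPH} quantitative.

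For the quadrupole moment, Eq.~(\ref{eq:rule}) gives
\begin{equation}
{\cal Q}=\frac{10\,{\cal Q}_\chi-Y}{Z},\qquad
{\cal Q}_\chi=\sum_{f}\int dR\,R^2\Big(\frac{\bar u_f\bar w_f}{2\sqrt3}+\frac{11}{168}\bar w_f^2\Big).
\label{eq:Q}
\end{equation}
Here $\bar u_f$ and $\bar w_f$ are the radial parts of $\chi_f$, and $Y$ is the same form as ${\cal Q}_\chi$ with the weights $d_{f,n}$ inserted at $\max(N,N')=2n$. At fixed $n$, the three $S$--$D$ radial matrix elements of $R^2/\beta^2$ have squares $(n+\frac12)(n+\frac32)$, $4n(n+\frac32)$ and $n(n-1)$. Their sum is $6n^2+7n+\frac34$, and the $D$--$D$ sum is $6n^2+7n-\frac34$. The weighted matrices therefore have Hilbert--Schmidt norms below $H_6=19.6$ and $H_{42}=4.71$. The triangle inequality gives $\|\bar u_6\|\le0.964$, $\|\bar u_{42}\|\le0.439$, $\|\bar w_6\|\le0.0357$ and $\|\bar w_{42}\|\le0.0653$. It follows that
\begin{equation}
|Y|\le\beta^2\sum_fH_f\|\bar w_f\|\Big(\frac{\|\bar u_f\|}{2\sqrt3}+\frac{11}{168}\|\bar w_f\|\Big)\le0.032~{\rm fm}^2 .
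\end{equation}
With ${\cal Q}_\chi=0.0253~{\rm fm}^2$~\cite{DSZ}, we obtain
\begin{equation}
0.083~{\rm fm}^2\le{\cal Q}\le0.130~{\rm fm}^2 .
\label{eq:Qnum}
\end{equation}
This is three to five times the channel value and about ten times the pion-cloud estimate. The positive sign corresponds to a prolate shape, as noted in Ref.~\cite{BWP}. To first order in the $D$-wave amplitude, Eq.~(\ref{eq:rel2}) then gives $M_3(0)\simeq0.25$--$0.39~\mu_N\,{\rm fm}^2$. With $r_C=0.76$~fm it also gives $r_M\simeq0.74$~fm. Table~\ref{tab:res} compares the results.

\begin{table}[htbp]
\caption{Static properties of $\ds$. The radius of Ref.~\cite{DSZ} has been converted to the conventional definition. The last column uses inputs (i)--(iv).}
\label{tab:res}
\begin{tabular}{|l||c|c|c|}\hline
&Channel functions~\cite{DSZ}&Pion cloud~\cite{BWP}&Antisymmetrized state\\ \hline
$\mu$ ($\mu_N$)&$3.0$&$3$&$2.99$\\
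$P_D$ (\%)&$0.5$&--&$1.8$--$2.4$\\
$r_S$ (fm)&$0.585$&--&$0.71$--$0.79$\\
$|{\cal Q}|$ (fm$^2$)&$0.025$&$0.009$&$0.08$--$0.13$\\ \hline
\end{tabular}
\end{table}

Two remarks on the input are needed. First, assumption (iii) has a limited role. If $\delta_1$ is allowed to range down to $-0.389$, Eq.~(\ref{eq:rS}) is unchanged, and the lower bounds on ${\cal Q}$ and $F$ become $0.07~{\rm fm}^2$ and $72\%$. Second, we could not recompute ${\cal Q}_\chi$. If the $CC$ $D$ wave is neglected, the Schwarz inequality shows that its published value requires a $D$-wave rms separation of at least $1.9$~fm, which is rather large. Eq.~(\ref{eq:Q}) and the bounds on $Y$ and $Z$ do not depend on that value, and they apply unchanged if it is revised.

The normalization also matters outside electromagnetic observables. The $\DD$ spectroscopic factor, which equals 1 for two distant $\Delta$'s, is $10{\cal P}_{\DD}/Z\approx1.2$--$1.4$. The decay widths of Ref.~\cite{Width} were computed with a $\DD$ function normalized to $0.315$, so they should be reexamined. We do not do so here.

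\section{Summary}

We have derived the seven electromagnetic form factors of the fully antisymmetrized $\DD+CC$ state. They are given in Eq.~(\ref{eq:seven}) for arbitrary $S$- and $D$-wave functions. The $M5$ form factor is exactly proportional to $E4$. To first order in the $D$ wave, $M1$ and $M3$ are also fixed by the electric form factors.

The channel wave functions used previously carry less than $47\%$ of the norm and overweight the $(0s)^6$ core. When the full state is restored from the published input, the magnetic moment is unchanged. The $D$-state probability and the quadrupole moment grow by a factor of about four, and the radius agrees with the six-quark radius of the same model. The magnetic radius then hardly separates the $\DD+CC$ and $\DD$ structures, and the coupled-channel state lies mostly in the single-channel space.

Our numerical results are intervals, conditional on the inputs of Sec.~IV. Curves in $Q^2$ and values of $E_4$ and $M_5$ require the tabulated RGM solution, which can be inserted directly into Eq.~(\ref{eq:bracket}). Two-body currents, relativistic corrections, the finite width of $\ds$ and unequal cluster sizes~\cite{Song} have not been included.

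\end{document}
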